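\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Lf}{\mathbb{L}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\Sc}{\mathcal{S}}

\title{MDS codes with small sub-packetization and\\ near-optimal repair bandwidth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An MDS vector code spreads $k\ell$ symbols of a field $\B$ over $n$ blocks of $\ell$ symbols, so that any $k$ blocks determine the rest. Let $r=n-k$. Guruswami and Rawat proved that, over a large field, there are such codes with $\ell=r^t$ in which every block can be repaired by reading at most $1+1/t$ times as many symbols as the cut-set bound requires.

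This paper gives a one-page proof of their theorem. We prescribe only a zero pattern for the parity-check matrix. The MDS property and the repair property then both ask for certain square sub-matrices to be invertible. Each of these can separately be made a permutation matrix, and a greedy step merges the separate solutions. The proof needs no underlying MDS code, root counting or field extension. It covers all $n$, $k$ and $t$, and every finite field with more than $\binom{n-1}{r-1}$ elements, a bound that does not depend on $\ell$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A storage system based on a maximum distance separable (MDS) code keeps one code block on each of $n$ nodes and survives the loss of any $r=n-k$ of them. When just one node fails, we would like to rebuild its block while reading little from the others. Suppose that a block consists of $\ell$ symbols of a field $\B$; the number $\ell$ is the \emph{sub-packetization level}. Dimakis et al.~\cite{dimakis} showed that the $n-1$ surviving nodes must together send at least
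\begin{equation}
\label{eq:cutset}
(n-1)\,\ell/r \quad\text{symbols.}
\end{equation}
This is the \emph{cut-set bound}. Meeting it forces $\ell$ to be exponential in $k/r$~\cite{AG19}. Guruswami and Rawat~\cite{GR16} showed that $\ell=r^t$ suffices to come within a factor $1+1/t$ of it, however long the code is.

Their proof designs the parity checks entry by entry. It starts from $\ell$ copies of a Vandermonde matrix and adds cyclically shifted coupling terms, weighted by a scalar $\rho$, to some of the checks. This gives two types of checks, and a lost block is decoded in two stages, one for each type. A separate argument, which views determinants as polynomials in $\rho$, shows that the coupling can be made to preserve the MDS property.

\medskip
\noindent\textbf{Our contributions.}
We show that the entries need not be designed at all. We split the checks into groups of $r$ and let each symbol occur in at most two prescribed groups.

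\begin{itemize}
\item \textbf{One argument for both properties.} If $r$ blocks are lost, we send each lost symbol to its first group. If one block is to be repaired, we send each of its symbols to its second group. Either way, every group in use receives exactly $r$ unknowns for its $r$ checks. This count and a standard greedy step replace the Vandermonde matrix, the cyclic shifts, the two types of checks, the two-stage decoder and the choice of $\rho$.
\item \textbf{A slightly stronger statement.} Any field with $|\B|>\binom{n-1}{r-1}$ works. This is smaller by a factor $n\ell$ than the better of the two bounds in~\cite{GR16}. The proof also treats all lengths alike, whereas the one in~\cite{GR16} is written for $r\mid n$, with other lengths left to a footnote.
\end{itemize}

\noindent\textbf{Organization.}
Section~\ref{sec:background} fixes notation and reviews earlier work. Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} contains its entire proof. Section~\ref{sec:conclusion} discusses extensions. Appendix~\ref{app:closed}, which the proof does not use, recovers the particular matrix of~\cite{GR16} as a special case.

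\section{Background and related work}
\label{sec:background}

\subsection{Preliminaries}

Write $[a]=\{1,\dots,a\}$. Throughout, $1\le k<n$, $r=n-k$, and $\B$ is a finite field. A linear \emph{vector code} is a subspace of $(\B^\ell)^n$, and the components of a codeword $(\cv_1,\dots,\cv_n)$ are its \emph{blocks}. The code is \emph{MDS} if it has dimension $k\ell$ and any $k$ blocks determine the codeword.

For an $r\ell\times n\ell$ matrix $\Pm$ and $\Sc\subseteq[n]$, let $\Pm_\Sc$ consist of the columns that belong to the blocks in $\Sc$. Suppose that $\Pm_\Sc$ is invertible whenever $|\Sc|=r$. Then any values of any $k$ blocks extend uniquely to a vector in the kernel of $\Pm$, so this kernel is an MDS code.

\subsection{The exact-repair problem}

In \emph{exact repair}, a block $\cv_i$ is computed from data sent by $d$ other blocks. The total number of symbols sent is the \emph{repair bandwidth}. The scheme is \emph{repair-by-transfer} if every contacted block just sends some of its stored symbols. We take $d=n-1$.

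Sasidharan, Agarwal and Kumar~\cite{SAK15} attain~\eqref{eq:cutset} by transfer with $\ell=r^{\lceil n/r\rceil}$, and Ye and Barg~\cite{YB17} do so explicitly over small fields. The trade-off for $\ell=r^t$ is due to Guruswami and Rawat~\cite{GR16} and reappears in~\cite{RTGE18}. Theirs is the closest earlier work and the most direct earlier proof known to us. Table~\ref{tab:comparison} compares the parameters.

\begin{table}[t]
\centering\small
\caption{MDS codes with repair-by-transfer of every block, for $d=n-1$.}
\label{tab:comparison}
\medskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c}
\hline\hline
Construction & $\ell$ & Bandwidth divided by \eqref{eq:cutset} & Field size\\
\hline
Ye and Barg~\cite{YB17} & $r^{\lceil n/r\rceil}$ & $1$ & $\ge r\lceil n/r\rceil$\\
Guruswami and Rawat~\cite{GR16}, explicit $\rho$ & $r^t$ & $\le 1+1/t$ & $\ge (n+1)^{(r-1)\ell+1}$\\
Guruswami and Rawat~\cite{GR16}, random $\rho$ & $r^t$ & $\le 1+1/t$ & $>n\ell\binom{n-1}{r-1}+1$\\
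This paper & $r^t$ & $\le 1+1/t$ & $>\binom{n-1}{r-1}$\\
\hline
\end{tabular}
\end{table}

Li, Liu and Tang~\cite{LLT21} lengthen a code that already meets the cut-set bound. Their general transformation obtains the MDS property from the Combinatorial Nullstellensatz when $|\B|>\ell\binom{n-1}{r-1}+1$. Reaching the present parameters by that route first requires a base code, such as a modified form of~\cite{YB17}. Ramkumar, Raviv and Tamo~\cite{RRT24} give a short group-algebra construction that allows any set of helpers, but at $\ell=r^t$ its bandwidth factor is about $1+(r-1)/t$. HashTag codes~\cite{HashTag} allow a flexible $\ell$ and target the repair of systematic blocks. Recent lower bounds for fixed $\ell$ and a fixed field can be found in~\cite{ZLH26}.

\medskip
\noindent\textbf{Ideas taken from earlier work.}
Indexing symbols by $[r]^t$ and repairing along a coordinate hyperplane goes back to~\cite{CHLM11,SAK15}. Letting several blocks share a repair set appears in~\cite{zigzag,GR16}. Our repair scheme reads the same symbols as that of~\cite{GR16}, and our zero pattern is a relaxation of theirs; they also remark that their repair depends only on where the non-zero entries lie. Generic coefficients are a common device in this area~\cite{WD09,zigzag,SAK15}, and the link between matchings and invertibility is classical~\cite{Edmonds}. Our greedy step is the one used for network codes by Jaggi et al.~\cite{Jaggi}; see also the simultaneous matrix completion of Harvey, Karger and Murota~\cite{HKM05}. What we add is the observation that, in the relaxed pattern, the MDS property and repair follow from the same count, so that no algebraic design remains to be done.

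\section{Exact-repairable MDS codes with near-optimal bandwidth}
\label{sec:main}

We use the terminology of~\cite{GR16}.

\begin{definition}
A linear MDS vector code with sub-packetization level $\ell$ is \emph{$(a,\ell,n-1)$-exact-repairable} if each block can be repaired from the other $n-1$ blocks with bandwidth at most $a(n-1)\ell/r$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $t\ge1$ be an integer and let $|\B|>\binom{n-1}{r-1}$. Then there is a $(1+1/t,\,r^t,\,n-1)$-exact-repairable MDS vector code over $\B$ in which every block is repaired by transfer.
\end{theorem}

\begin{remark}
Theorem~1 of~\cite{GR16} gives these parameters for $t\le\lceil n/r\rceil-1$ and a suitable large field. For $t=\lceil n/r\rceil$, the number $m$ in~\eqref{eq:bandwidth} below is zero, so our codes, like theirs, meet the cut-set bound.
\end{remark}

\section{Construction of $(1+\frac1t,\,r^t,\,n-1)$-exact-repairable MDS codes}
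\label{sec:proof}

\subsection{Code construction}
\label{sec:construction}

Let $X=[r]^t$ and $\ell=|X|$. Denote the symbols of block $j$ by $c_j(y)$, for $y\in X$. Deal out the $rt$ pairs in $[t]\times[r]$ to the blocks $1,\dots,n$ cyclically, in lexicographic order, and call the pair $(a_j,u_j)$ given to block $j$ its \emph{type}. Each block shares its type with at most $m=\lfloor (n-1)/(rt)\rfloor$ others.

Let $\pi_j(y)$ be $y$ with its coordinate $a_j$ overwritten by $u_j$. Then $\pi_j$ is an $r$-to-one map from $X$ onto the set
\[
X_j=\{x\in X: x_{a_j}=u_j\},\qquad |X_j|=\ell/r.
\]

Consider $r\ell\times n\ell$ matrices $\Pm$ over $\B$ with a column $(j,y)$ for each symbol $c_j(y)$ and a \emph{group} of $r$ rows for each $x\in X$. Call $\Pm$ \emph{admissible} if
\begin{equation}
\label{eq:rule}
\text{every column $(j,y)$ is zero outside the groups $y$ and $\pi_j(y)$.}
\end{equation}
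We call the following square sub-matrices the \emph{windows} of $\Pm$.
\begin{itemize}
\item For $\Sc\subseteq[n]$ with $|\Sc|=r$: the $r\ell\times r\ell$ matrix $\Pm_\Sc$.
\item For $i\in[n]$: the $\ell\times\ell$ matrix $\Pm^{(i)}$ formed by the groups in $X_i$ and the columns of block $i$.
\end{itemize}
Our code is the kernel of any admissible matrix whose windows are all invertible. Proposition~\ref{prop:exists} below supplies such a matrix.

\begin{example}
For $n=6$, $r=3$ and $t=1$, the admissible matrices have the following form, where each displayed entry stands for a column vector of length $3$ and each $*$ is arbitrary.
\[
\left(\begin{array}{ccc|ccc|ccc|ccc|ccc|ccc}
{*}&*&*& *&0&0& *&0&0& *&*&*& *&0&0& *&0&0\\
0&*&0& *&*&*& 0&*&0& 0&*&0& *&*&*& 0&*&0\\
0&0&*& 0&0&*& *&*&*& 0&0&*& 0&0&*& *&*&*
\end{array}\right)
\]
The top group gives three equations for the three symbols of block $1$, and they involve seven other symbols.
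\end{example}

\subsection{Exact repair of a code block}
\label{sec:repair}

To repair block $i$, read the other blocks of its type in full. From each block $j$ of a different type, read the $\ell/r$ symbols $c_j(y)$ with $y\in X_i$.

For such a $j$, the map $\pi_j$ does not write $u_i$ into coordinate $a_i$, so $y\notin X_i$ implies $\pi_j(y)\notin X_i$. By~\eqref{eq:rule}, no unread symbol of block $j$ occurs in a group in $X_i$. The checks in these groups therefore express $\Pm^{(i)}\cv_i$ in terms of the symbols read. As $\Pm^{(i)}$ is invertible, this determines $\cv_i$. The repair is by transfer, and its bandwidth is at most
\begin{equation}
\label{eq:bandwidth}
(n-1)\frac{\ell}{r}+m\ell\;\le\;\Big(1+\frac1t\Big)(n-1)\frac{\ell}{r}.
\end{equation}

\subsection{MDS property and choice of the matrix}
\label{sec:mds}

The code is MDS because the windows $\Pm_\Sc$ are invertible. So the next statement completes the proof of Theorem~\ref{thm:main}.

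\begin{proposition}
\label{prop:exists}
If $|\B|>\binom{n-1}{r-1}$, then some admissible matrix has all its windows invertible.
\end{proposition}

\begin{proof}
First consider a single window. If it is $\Pm_\Sc$, send each of its columns $(j,y)$ to the group $y$. If it is $\Pm^{(i)}$, send each of its columns $(i,y)$ to the group $\pi_i(y)$. In both cases every group of the window receives exactly $r$ columns. Match these columns with the $r$ rows of the group, put $1$ in the matched positions, and put $0$ everywhere else. The result is an admissible matrix in which the given window is a permutation matrix.

Thus each window has its own admissible matrix in which it is invertible. We now make these matrices agree, one column at a time, while preserving that property. Fix a column, and let $V$ be the space of vectors that~\eqref{eq:rule} allows there. The column meets $\binom{n-1}{r-1}+1\le|\B|$ windows. Take one of them in its own matrix, and hold the other columns fixed. Its determinant is then a linear form on $V$, and this form is non-zero because the window is currently invertible. The kernels of these at most $|\B|$ forms have $|V|/|\B|$ elements each and all contain $0$, so they do not cover $V$. Pick a vector of $V$ outside them and write it into this column of every matrix. Each window remains invertible in its own matrix. After the last column, all the matrices are equal.
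\end{proof}

\section{Conclusion and future directions}
\label{sec:conclusion}

The proof can be summarized in the language of Tanner's graph codes~\cite{Tanner}. The symbol $c_j(y)$ is an edge, possibly a loop, from $y$ to $\pi_j(y)$, and every vertex imposes $r$ checks on its edges. Counting edges at their tails gives the MDS property, and counting them at their heads gives repair. We close with two directions.

\begin{itemize}
\item \textbf{Explicit codes over small fields.} The greedy procedure visits $\binom nr+n$ windows and gives no formula for the entries. A formula is available over a much larger field (Appendix~\ref{app:closed}). We do not know whether fields of size $O(n)$ suffice in Theorem~\ref{thm:main} for all $r$.

\item \textbf{Fewer helpers.} The same count handles $k\le d<n-1$, an extension proposed in~\cite{GR16} along the lines of~\cite{RKV16}. Put $s=d-k+1$, use $X=[s]^t$ and types in $[t]\times[s]$, and keep $r$ rows per group. For each block $i$ and each set $T$ of $r-s$ uncontacted blocks, none of the type of $i$, form a window by adding the columns in $T\times X_i$ to $\Pm^{(i)}$. Send each added column $(j,y)$ to the group $y$. Every group of the window receives $s+(r-s)=r$ columns, so the argument of Section~\ref{sec:proof} applies over a large enough field. Helpers of the type of $i$ send $\ell=s^t$ symbols, and the others send $\ell/s$. It would be interesting to remove the requirement that all other blocks of the failed type be contacted.
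\end{itemize}

\appendix

\section{An admissible matrix in closed form}
\label{app:closed}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that the explicit code of Guruswami and Rawat is one of the codes of Section~\ref{sec:construction}, so that Section~\ref{sec:repair} applies to it too. The matrix and the treatment of $\Pm_\Sc$ below are theirs.

Let $\lambda_1,\dots,\lambda_n$ be distinct non-zero elements of a finite field $\Lf$. Let $\rho\ne0$ be algebraic of degree greater than $(r-1)\ell$ over $\Lf$, and put $\B=\Lf(\rho)$. Number the rows of each group by $p=0,\dots,r-1$. In column $(j,y)$ of $\Pm$, put $\lambda_j^p$ in row $p$ of the group $y$. If $y\notin X_j$, also put $\rho$ in row $(y_{a_j}-u_j)\bmod r$ of the group $\pi_j(y)$. All other entries are zero. For $r\mid n$ this is the matrix of~\cite{GR16}, with their block $(u,v)$ numbered $(v-1)r+u$.

\begin{proposition}
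This matrix is admissible, and all its windows are invertible.
\end{proposition}

\begin{proof}
Rule~\eqref{eq:rule} holds by definition. Up to the order of its columns, $\Pm^{(i)}$ is block diagonal with one $r\times r$ block for each group in $X_i$. Each such block is triangular with diagonal $(1,\rho,\dots,\rho)$, and hence invertible.

Next, $\det\Pm_\Sc$ is a polynomial in $\rho$ over $\Lf$. Its degree is at most $(r-1)\ell$, since $\rho$ is never placed in row $0$ of a group. Up to sign, its constant term is the $\ell$-th power of the Vandermonde determinant of $(\lambda_j)_{j\in\Sc}$, which is non-zero. As $\rho$ has degree greater than $(r-1)\ell$ over $\Lf$, it is not a root of this polynomial.
\end{proof}

\end{document}
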